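\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathbf{u}}

\title{Groups of quasi-invariance and their duals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gabriyelyan's theorem on the groups $\T^H_p$ of $p$-summable sequences in the circle and the group $\T^H_0$ of null sequences. The groups $\T^H_0$ and $\T^H_1$ are reflexive. For $1<p<\infty$ the group $\T^H_p$ is not locally quasi-convex, its dual is the free Abelian topological group over a convergent sequence, and its bidual $\T^H_0$ is not a group of quasi-invariance. The dual is computed, with its topology, from one test point and one explicit compact set. The same argument proves the companion theorem on the Aaronson--Nadkarni subgroups of the circle.
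\end{abstract}

\section{Introduction}

Let $X$ be a locally compact Hausdorff group and $\mu$ a regular Borel probability measure on $X$. For $g\in X$ put $\mu_g(E)=\mu(g^{-1}E)$. The following notion comes from \cite{Ga}.

\begin{definition}
A Polish group $G$ is a \emph{group of quasi-invariance} (a \emph{QI-group}) if there are $X$, $\mu$ and a continuous injective homomorphism $i:G\to X$ such that $\mu_g\sim\mu$ for $g\in i(G)$ and $\mu_g\perp\mu$ for $g\notin i(G)$.
\end{definition}

We write $\T=\mathbb R/\Z$ additively, denote by $|t|$ the distance from $t$ to $0$ in $\T$, and put $\T_+=\{t:|t|\le 1/4\}$. The dual $G^\wedge$ of an Abelian topological group consists of the continuous homomorphisms $G\to\T$ and carries the compact-open topology. The group $G$ is \emph{reflexive} if the evaluation map $\alpha_G:G\to G^{\wedge\wedge}$ is a topological isomorphism. For $A\subset G$ let $A^\triangleright=\{\chi\in G^\wedge:\chi(A)\subset\T_+\}$. The set $A$ is \emph{quasi-convex} if it contains every point that all members of $A^\triangleright$ send into $\T_+$, and $G$ is \emph{locally quasi-convex} if such sets form a base at $0$. In $G^\wedge$ the sets $K^\triangleright$ with $K$ compact form such a base, so reflexive groups are locally quasi-convex.

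For a sequence $\uu=(u_n)$ in an Abelian group $\Gamma$, let $(\Gamma,\uu)$ be $\Gamma$ with the finest group topology in which $u_n\to0$ \cite{ZP}. In our examples this topology turns out to be Hausdorff. Let $\Z_0^\infty$ and $\Z_b^\infty$ be the groups of finitely supported and of bounded integer sequences, and let $\mathbf e=(e_n)$ be the standard basis of $\Z^\infty_0$.

Throughout, $p=0$ or $1\le p<\infty$. For $p=0$ we read $\ell^p$ as $c_0$, the norm $\|\cdot\|_p$ as the supremum norm, and $1/p$ as $0$. Put
\[
\T^H_p=\{x\in\T^\infty:(|x_n|)\in\ell^p\},\qquad \|x\|_p=\|(|x_n|)\|_p .
\]
Next, fix integers $a_n\ge2$ with $\sum 1/a_n<\infty$, let $\gamma_1=1$, $\gamma_{n+1}=a_n\gamma_n$ and $\boldsymbol\gamma=(\gamma_n)$, and following \cite{AN} put
\[
G_p=\{x\in\T:(|\gamma_nx|)\in\ell^p\},\qquad \|x\|_p=\|(|\gamma_nx|)\|_p .
\]
All these groups are Polish in the metric $\|x-y\|_p$. It is equivalent to the metric of \cite{Ga}, because $4|t|\le|1-e^{2\pi it}|\le2\pi|t|$. We write $U_\varepsilon$ for the closed ball of radius $\varepsilon$ about $0$.

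Gabriyelyan \cite{Ga} asked whether QI-groups are reflexive and whether their biduals are again QI-groups. He showed that $\T^H_2$ refutes both statements, by working out the duality theory of $\T^H_p$ and $G_p$. His results are Theorems \ref{t1} and \ref{t2} below. The original proof describes the compact subsets of the dual and the nets converging in them, and uses Chasco's theorem that the dual of a metrizable group is a $k$-space \cite{Ch}. The groups $G_p$ then need a separate, long analysis.

Several parts are known in greater generality. For the group of null sequences in a group $Y$, the dual is countable when $Y$ is compact, connected and metrizable \cite{DMT}, and reflexivity holds when $Y$ is locally compact Abelian \cite{Ga3}; see also \cite[Theorem 14.9]{Au}. Au{\ss}enhofer \cite{Au2} proved reflexivity for absolutely summable sequences in such $Y$. The dual of $(\Gamma,\uu)$ is identified in \cite{Ga2}. Leonetti \cite{Le} studies local quasi-convexity for related subgroups of $\T$.

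Our aim is a simpler proof of the two theorems in full. It rests on three observations.
\begin{itemize}
\item If the first $N$ coefficients of a character have absolute sum $s>0$, the character takes the value $1/2$ at an explicit point of norm at most $s^{1/p-1}$.
\item This estimate yields, for each neighborhood $W$ of $0$ in $(\Z_0^\infty,\mathbf e)$, an explicit compact set $K$ with $K^\triangleright\subset W$. No $k$-space theorem and no description of compact sets in the dual is needed.
\item Every ball generates $\T^H_0$ in boundedly many steps, so a QI-structure would force this group to be compact.
\end{itemize}

Some of the devices are borrowed. The set $K$ follows the pattern of the Banach--Dieudonn\'e argument, which was carried over to groups in \cite{Au,Ch}. The splitting of $W$ into an infinite sum is from \cite{ZP}. Test points with rounded coordinates occur in \cite{Ga,Ga4}, and signed expansions in the base $\boldsymbol\gamma$ are used in \cite{AB}. Lemma \ref{l1} is folklore. No result of these papers is used in the proofs of the theorems. Apart from Dini's and Baire's theorems and the description of the characters of $\T^N$, we need two textbook facts:
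\begin{itemize}
\item a compact Hausdorff continuous image of a separable metric space is metrizable \cite[3.1.19]{En};
\item a continuous bijective homomorphism between Polish groups is a homeomorphism \cite[1.2.6]{BK}.
\end{itemize}

\section{Main Results}

We begin with the $\sigma$-compactness of QI-groups, first proved in \cite{Ga}.

\begin{proposition}\label{p1}
In the situation of Definition 1, the set $i(G)$ is $\sigma$-compact in $X$.
\end{proposition}

\begin{proof}
Two probability measures are singular exactly when their distance in total variation is $2$. So $i(G)$ is the union of the sets
\[
C_n=\{g\in X:\|\mu_g-\mu\|\le2-1/n\}.
\]
Each $C_n$ is closed, since $\|\mu_g-\mu\|$ is the supremum of the continuous functions $g\mapsto|\int f(gy)\,d\mu(y)-\int f\,d\mu|$ over $f\in C_c(X)$ with $|f|\le1$. Take a compact $L$ with $\mu(L)>1-1/(4n)$. If $gL\cap L=\emptyset$, then $\|\mu_g-\mu\|\ge2(2\mu(L)-1)>2-1/n$. Hence $C_n\subset LL^{-1}$, and $C_n$ is compact.
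\end{proof}

The next proposition, also from \cite{Ga}, is not needed for the theorems. It supplies the remaining properties of the example $\T^H_2$. Monotheticity of $\T^H_0$ goes back to Rolewicz \cite{Ro}; we use the standard category argument.

\begin{proposition}\label{p2}
$\T^H_1$ and $\T^H_2$ are QI-groups. Each $\T^H_p$ is monothetic and is topologically isomorphic to the pathwise connected group $\ell^p/\Z_0^\infty$.
\end{proposition}

\begin{proof}
Let $f>0$ be a probability density on $\T$, let $\mu=(f\,dy)^{\otimes\infty}$, and put $h(t)=1-\int\sqrt{f(y)f(y+t)}\,dy$. By Kakutani's theorem \cite{Ka}, $\mu_x\sim\mu$ if $\sum h(x_n)<\infty$, and $\mu_x\perp\mu$ otherwise. If $f$ equals $2/3$ on one half-circle and $4/3$ on the other, then $h(t)$ is a positive multiple of $|t|$. If $f(y)=\frac29(2+\cos2\pi y)^2$, then $h(t)=\frac29\sin^2\pi t$. These two choices give $\T^H_1$ and $\T^H_2$.

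Reduction modulo $1$ maps $\ell^p$ onto $\T^H_p$ with kernel $\Z_0^\infty$, and it maps small balls onto balls of the same radius. This gives the isomorphism. Any two nonempty open sets $V,V'\subset\T^H_p$ meet a common torus $\T^N$, and by Kronecker's theorem the topological generators of $\T^N$ are dense in $\T^N$. So the open set of points having a multiple in $V$ meets $V'$, and is therefore dense. Let $V$ run over a countable base and apply Baire's theorem.
\end{proof}

We shall use that \emph{$\alpha_G$ is continuous for metrizable $G$}. Indeed, if $x_j\to0$, then $\{0\}\cup\{x_j\}$ is compact, so the functions $\alpha_G(x_j)$ are equicontinuous on $G^\wedge$. They tend to $0$ pointwise, hence uniformly on compact sets.

The two families of groups are treated together. Let $\Gamma$ be a discrete Abelian group generated by a sequence $\uu$, and let $Y$ be its compact dual. Put
\[
S_p=\{x\in Y:(|u_n(x)|)\in\ell^p\},\qquad \|x\|_p=\|(|u_n(x)|)\|_p,
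\]
\[
F_N=\{x\in Y:u_n(x)=0\text{ for all }n>N\},\qquad F=\textstyle\bigcup_N F_N .
\]
Then $S_p=\T^H_p$ for $\uu=\mathbf e$, and $S_p=G_p$ for $\uu=\boldsymbol\gamma$. Each $F_N$ is compact in $S_p$, because it is closed in $Y$ and the norm on it involves only $u_1,\dots,u_N$.

\begin{proposition}\label{p3}
Suppose that the following conditions hold for $p=0$ and for $1<p<\infty$.
\begin{enumerate}
\item[\rm(A)] $F$ is dense in $Y$ and in $S_p$.
\item[\rm(B)] Every $\chi\in S_p^\wedge$ has integer digits $c_1,c_2,\dots$ such that, for all $N$, we have $\chi=\sum_{n\le N}c_nu_n$ on $F_N$, and $c_1=\dots=c_N=0$ if $\chi$ vanishes on $F_N$. Moreover, for each $\varepsilon>0$ there is an integer $k(\varepsilon)\ge1$, independent of $\chi$ and $N$, such that
\begin{equation}\label{key}
\chi\in(F_N\cap U_\varepsilon)^\triangleright\quad\Longrightarrow\quad\sum_{n\le N}|c_n|\le k(\varepsilon).
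\end{equation}
\item[\rm(C)] If $p>1$ and $\delta>0$, then $\|\cdot\|_p$ is unbounded on $\{x\in F:\|x\|_0\le\delta\}$.
\end{enumerate}
Then $S_p^\wedge=(\Gamma,\uu)$ and $S_p^{\wedge\wedge}=S_0$ as topological groups for all these $p$. The groups $S_0$ and $(\Gamma,\uu)$ are reflexive, and $S_p$ is not locally quasi-convex for $1<p<\infty$.
\end{proposition}

\begin{proof}
\textbf{1.} \emph{The characters.} Since $|u_n(x)|\le\|x\|_p$ and $F$ is dense in $Y$, the group $\Gamma$ is a subgroup of $S_p^\wedge$. Every $\chi\in S_p^\wedge$ lies in some $U_\varepsilon^\triangleright$, and then $\sum_n|c_n|\le k(\varepsilon)$ by \eqref{key}. So almost all its digits vanish, and $\chi=\sum c_nu_n$ on $F$, hence on $S_p$. Thus $S_p^\wedge=\Gamma$ algebraically.

\textbf{2.} \emph{Their topology.} The continuous functions $x\mapsto\sup_{n>N}|u_n(x)|$ decrease to $0$ on $S_p$. By Dini's theorem they do so uniformly on compact sets. Hence $u_n\to0$ in $S_p^\wedge$, and the topology of $(\Gamma,\uu)$ is finer than that of $S_p^\wedge$.

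Conversely, let $W$ be a neighborhood of $0$ in $(\Gamma,\uu)$. Choose neighborhoods $W_j$ of $0$ with $W_1+\dots+W_j\subset W$ for all $j$. Then choose $N_1<N_2<\cdots$ so that $W_j$ contains every sum of at most $k(1/j)$ terms $\pm u_n$ with $n>N_j$. The set
\[
K=F_{N_1}\cup\bigcup_{j\ge1}\bigl(F_{N_{j+1}}\cap U_{1/j}\bigr)
\]
is compact in $S_p$, since its pieces are compact and shrink to $0\in K$. Let $\chi\in K^\triangleright$. As $\T_+$ contains no nonzero subgroup, $\chi$ vanishes on $F_{N_1}$, so its first $N_1$ digits are $0$. By \eqref{key},
\[
\sum_{N_j<n\le N_{j+1}}c_nu_n\in W_j\qquad\text{for every }j .
\]
Summing over $j$ gives $\chi\in W$. Hence $K^\triangleright\subset W$, and $S_p^\wedge=(\Gamma,\uu)$.

\textbf{3.} \emph{The bidual.} By the definition of $(\Gamma,\uu)$, a homomorphism $x:\Gamma\to\T$ is continuous if and only if it sends $\uu$ to a null sequence, that is, if and only if $x\in S_0$. So $\alpha_{S_0}:S_0\to(\Gamma,\uu)^\wedge$ is bijective. It is continuous because $S_0$ is metrizable. Its inverse is continuous because $\|x\|_0$ is the supremum of $|\alpha_{S_0}(x)|$ on the compact set $\{0\}\cup\{u_n\}$. Thus $S_0$ and $(\Gamma,\uu)$ are the duals of each other under the same pairing. Both are therefore reflexive, and $S_p^{\wedge\wedge}=S_0$.

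\textbf{4.} \emph{Quasi-convexity.} Let $1<p<\infty$, and let $V\supset U_\varepsilon$ be quasi-convex. By step 1, $|\chi(x)|\le k(\varepsilon)\|x\|_0$ for all $\chi\in V^\triangleright$ and $x\in S_p$. So $V$ contains every $x\in S_p$ with $\|x\|_0\le1/(4k(\varepsilon))$. By (C), $V\not\subset U_1$.
\end{proof}

\begin{lemma}\label{l1}
Let $0<\delta\le1/4$ and $y_1,\dots,y_m\in\T$. If $|\sum b_jy_j|\le\delta$ for all choices of $b_j\in\{-1,0,1\}$, then $\sum|y_j|\le\delta$.
\end{lemma}

\begin{proof}
After changes of sign, each $y_j$ is the class of the real number $|y_j|\in[0,\delta]$. The first partial sum of these numbers to exceed $\delta$ would lie in $(\delta,1/2]$, contrary to the hypothesis.
\end{proof}

\begin{theorem}[Gabriyelyan]\label{t1}
Let $1<p<\infty$.
\begin{enumerate}
\item $\T^H_p$ is neither locally quasi-convex nor reflexive.
\item $\T^H_1$ is reflexive, hence locally quasi-convex.
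\item $\T^H_0$ is reflexive, hence locally quasi-convex, but it is not a QI-group.
\item $(\T^H_p)^\wedge$ and $(\T^H_0)^\wedge$ are the same reflexive topological group, and $(\T^H_p)^{\wedge\wedge}=\T^H_0$.
\item This common dual is $(\Z_0^\infty,\mathbf e)$.
\item $(\T^H_1)^\wedge=\Z_b^\infty$ algebraically.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $F_N=\T^N$. Restricting a character $\chi$ to these tori gives unique integers $c_n$ with $\chi(x)=\sum c_nx_n$ on $F$. They determine $\chi$, since $F$ is dense.

\textbf{1.} \emph{The cases $p=0$ and $1<p<\infty$.} Condition (A) is clear, and the points $(\delta,\dots,\delta,0,0,\dots)$ give (C). It remains to prove \eqref{key}. Suppose that $s=\sum_{n\le N}|c_n|>0$, and define $x\in F_N$ by
\[
x_n=\frac{\operatorname{sgn}c_n}{2s}\qquad(n\le N).
\]
Then $\chi(x)=1/2$. At most $s$ coordinates of $x$ are nonzero, so $\|x\|_p\le s^{1/p-1}$. If $\chi\in(F_N\cap U_\varepsilon)^\triangleright$, then $x\notin U_\varepsilon$, whence $s^{1-1/p}<1/\varepsilon$. This bounds $s$ in terms of $\varepsilon$. Proposition \ref{p3} now gives items 1, 4, 5 and the reflexivity of $\T^H_0$.

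\textbf{2.} \emph{The dual of $\T^H_1$.} If $c_n\ne0$, the point whose only nonzero coordinate is $x_n=1/(2c_n)$ has norm $1/(2|c_n|)$ and is sent to $1/2$. So the digits of a continuous character are bounded. Conversely, a bounded sequence $(c_n)$ defines a continuous character, since $|\sum c_nx_n|\le\sup|c_n|\cdot\|x\|_1$. This is item 6.

\textbf{3.} \emph{Reflexivity of $\T^H_1$.} Give $B=\{-1,0,1\}^\infty$ the product topology. If two members of $B$ agree in the first $N$ places, their values at $x$ differ by at most $2\sum_{n>N}|x_n|$. By Dini's theorem this tends to $0$ uniformly on compact sets. So the inclusion $B\to(\T^H_1)^\wedge$ is continuous.

Let $\xi\in(\T^H_1)^{\wedge\wedge}$ and $x_n=\xi(e_n)$. There is $N$ such that $\xi(b)\in\T_+$ for all $b\in B$ vanishing in the first $N$ places. Lemma \ref{l1} gives $\sum_{n>N}|x_n|\le1/4$, so $x\in\T^H_1$. The characters $\xi$ and $\alpha(x)$ agree on $\Z_0^\infty$, hence by continuity on $B$, which generates $\Z_b^\infty$. Thus $\alpha=\alpha_{\T^H_1}$ is onto. It is injective and continuous. Finally, if $|\alpha(x)|\le\delta\le1/4$ on the compact set $B$, then $\|x\|_1\le\delta$ by Lemma \ref{l1}. So $\alpha^{-1}$ is continuous, which proves item 2.

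\textbf{4.} \emph{$\T^H_0$ is not a QI-group.} Suppose it is, with embedding $i:\T^H_0\to X$. By Proposition \ref{p1} and Baire's theorem, some compact set $C\subset i(\T^H_0)$ contains $i(g+U_\varepsilon)$ for some $g$ and $\varepsilon>0$. Fix an integer $m\ge1/\varepsilon$. Dividing representatives in $[-1/2,1/2]$ by $m$, we see that every element of $\T^H_0$ has the form $my$ with $y\in U_\varepsilon$. Hence every element also has the form $m(g+y)$ with $y\in U_\varepsilon$, and
\[
i(\T^H_0)=\{h^m:h\in C\}.
\]
This group is compact, hence metrizable, and so $i$ is a homeomorphism onto it. But $\T^H_0$ is not compact: the points with one coordinate $1/2$ and all others $0$ are at mutual distance $1/2$.
\end{proof}

\begin{remark}
By Proposition \ref{p2} and Theorem \ref{t1}, the group $\T^H_2=\ell^2/\Z_0^\infty$ is a monothetic, pathwise connected, Polish QI-group that is not locally quasi-convex and whose bidual is not a QI-group.
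\end{remark}

\begin{remark}
Step 4 covers every embedding at once. This matters because the coordinates need not be continuous in the topology of $X$. For example, $\T^H_0$ embeds in the quotient of $\T^\infty$ by the constant sequences. There the points $(t,\dots,t,0,0,\dots)$, which \cite{Ga} uses to rule out the standard embedding, converge to $0$.
\end{remark}

We turn to the groups $G_p$. Now $F_N$ is the cyclic group generated by $g_N=1/\gamma_{N+1}$. For $x=\sum_{n\le N}d_ng_n$ with $d_n\in\Z$ we have
\begin{equation}\label{exp}
\gamma_mx=\sum_{m\le n\le N}\frac{\gamma_m}{\gamma_n}\cdot\frac{d_n}{a_n}\pmod 1 .
\end{equation}
Since $\gamma_m/\gamma_n\le2^{m-n}$ for $m\le n$, Minkowski's inequality gives
\begin{equation}\label{norm}
\|x\|_p\le2\,\|(d_n/a_n)_{n\le N}\|_p .
\end{equation}

\begin{theorem}[Gabriyelyan]\label{t2}
Let $1<p<\infty$.
\begin{enumerate}
\item $G_p$ is neither locally quasi-convex nor reflexive.
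\item $G_0$ is reflexive, hence locally quasi-convex.
\item $G_p^\wedge=G_0^\wedge=(\Z,\boldsymbol\gamma)$. This group is reflexive, and $G_p^{\wedge\wedge}=G_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We check the conditions of Proposition \ref{p3}, allowing also $p=0$.

\textbf{1.} \emph{Condition {\rm(A)}.} Clearly $F$ is dense in $\T$. Given $x\in G_p$, let $t\in[-1/2,1/2]$ represent $\gamma_{N+1}x$, and put $z=t/\gamma_{N+1}$. Then $x-z\in F_N$. Also $\gamma_nz=\gamma_nx$ for $n>N$, and $|\gamma_nz|\le2^{n-N-1}|t|$ for $n\le N$. So $\|z\|_p\le|t|+\|(|\gamma_nx|)_{n>N}\|_p$, which tends to $0$ as $N\to\infty$.

\textbf{2.} \emph{Condition {\rm(C)}.} Let $0<\delta\le1/4$ and $x=\sum_{n\le N}\lfloor\delta a_n\rfloor g_n$. By \eqref{exp}, $\delta-1/a_m\le|\gamma_mx|\le2\delta$ for $m\le N$. So $\|x\|_0\le2\delta$, while for $p>1$ we have $\|x\|_p\to\infty$ as $N\to\infty$.

\textbf{3.} \emph{Condition {\rm(B)}.} Let $r_n\in[-1/2,1/2)$ represent $\chi(g_n)$, and let $r_0=0$. Since $a_ng_n=g_{n-1}$, where $g_0=0$ in $\T$, the numbers
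\[
c_n=a_nr_n-r_{n-1}
\]
are integers. The sum $\sum_{n\le N}c_n\gamma_n$ telescopes to $\gamma_{N+1}r_N$. This integer agrees with $\chi$ at $g_N$, hence on $F_N$. If $\chi$ vanishes on $F_N$, then $r_n=0$ and $c_n=0$ for $n\le N$. As $c_n$ is an integer and $|c_n|\le a_n|r_n|+1/2$, we have
\begin{equation}\label{dig}
|c_n|\le2a_n|r_n|\le a_n .
\end{equation}

Let $\chi\in(F_N\cap U_\varepsilon)^\triangleright$. Choose $M=M(\varepsilon)$ with $\sum_{n>M}1/a_n\le\varepsilon/4$, and put
\[
I=\{n:M<n\le N,\ c_n\ne0\},\qquad s=\sum_{n\in I}|c_n| .
\]
Suppose that $s>0$, and let $D_n=\lceil a_n/s\rceil$. By \eqref{dig}, $\sum_{n\in I}D_n|r_n|\ge1/2$. Apply Lemma \ref{l1}, with $\delta=1/4$, to the list in which $\chi(g_n)$ occurs $D_n$ times for each $n\in I$. It yields a point $x=\sum_{n\in I}d_ng_n$ with $|d_n|\le D_n$ and $\chi(x)\notin\T_+$. Hence $x\notin U_\varepsilon$. Since $|d_n|/a_n\le1/s+1/a_n$ and $I$ has at most $s$ elements, \eqref{norm} gives
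\[
\varepsilon<\|x\|_p\le2s^{1/p-1}+\varepsilon/2 .
\]
So $s^{1-1/p}<4/\varepsilon$. By \eqref{dig}, $\sum_{n\le N}|c_n|\le a_1+\dots+a_M+s$, and this is bounded in terms of $\varepsilon$.
\end{proof}

\begin{remark}
The digits must be allowed both signs. The character $\gamma_{n+1}-\gamma_n$ lies in $U_{1/8}^\triangleright$ for every $n$, while its ordinary expansion $(a_n-1)\gamma_n$ has an arbitrarily large digit. Thus \eqref{key} fails for the nonnegative digits used in the arXiv version of \cite{Ga}.
\end{remark}

As noted in \cite{Ga}, the group $G_2$ is a QI-group \cite{AN} and $G_0$ is not a saturated subgroup of $\T$ \cite{HMP}. Combined with these two facts, Theorem \ref{t2} shows that saturation can be lost on passing from a QI-group to its bidual.

\end{document}
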